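\documentclass{article}
\usepackage{amsfonts,amsmath}

\title{Asymptotically Sharp Strong Edge-Colorings of Sparse Bipartite and 3-Colorable Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}
\maketitle

\begin{abstract}
A graph with bounded maximum average degree has strong chromatic index linear in its maximum degree $\Delta$. We determine the best coefficient for bipartite graphs and for 3-colorable graphs. If the maximum average degree is at most $m\geq 2$, then the coefficient is $2\lfloor m/2\rfloor$ in the first case and $3\lfloor m/2\rfloor$ in the second. In particular, bipartite $k$-degenerate graphs need at most $(2k+o(1))\Delta$ colors, where the published bound for $k$-degenerate graphs has coefficient $4k-2$. We also prove the asymptotic and fractional forms of the conjecture that $\lfloor\theta^2/4\rfloor$ colors suffice for bipartite graphs of Ore-degree $\theta$.
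\end{abstract}

\section{Introduction}

All graphs here are finite and simple. Two edges {\it conflict} if they share an endpoint or are joined by a third edge. A {\it strong edge-coloring} gives distinct colors to conflicting edges, and the {\it strong chromatic index} $\chi'_s(G)$ is the fewest colors in such a coloring. To {\it color} a set of edges always means to color it strongly, with conflicts measured in the whole graph.

Erd\H{o}s and Ne\v{s}et\v{r}il conjectured that $\chi'_s(G)\leq\Delta^2+\lfloor\Delta/2\rfloor^2$ when $G$ has maximum degree $\Delta$. For $\Delta=4$, Cranston \cite{Cr} used 22 colors, and Huang, Santana, and Yu \cite{HSY} used 21. Recent preprints prove the conjecture for $\Delta=4$ (see \cite{Four}) and for $\Delta\geq1275$ \cite{CW}. For bipartite graphs, Faudree, Gy\'arf\'as, Schelp, and Tuza \cite{FGST} conjectured the bound $\Delta^2$. Brualdi and Quinn Massey \cite{BQ} conjectured that the product of the maximum degrees of the two sides is enough. Luo, Yu, and Zhou \cite{LYZ} proved both bipartite conjectures asymptotically.

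These bounds can be far from the truth when the degrees are very uneven. Write $\mathrm{mad}(G)$ for the largest average degree of a subgraph of $G$. Chang and Narayanan \cite{CN} asked for bounds linear in $\Delta$ for $k$-degenerate graphs. D\k{e}bski, Grytczuk, and \'Sleszy\'nska-Nowak \cite{DGS} gave one with coefficient $4k-1$, and Wang \cite{Wa} reached $4k-2$. Choi, Kim, Kostochka, and Raspaud \cite{CKKR} treated graphs with $\mathrm{mad}(G)<3$. The theorem of \cite{LYZ} gives a linear bound only if one whole side has bounded degree, but a sparse bipartite graph may have vertices of degree $\Delta$ on both sides.

In this paper we find sharp coefficients for every value of the maximum average degree, under a coloring hypothesis on the vertices of large degree. We do not settle the remaining cases of the Erd\H{o}s--Ne\v{s}et\v{r}il conjecture or the exact bipartite conjectures, and we do not find the sharp coefficient for all sparse graphs.

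We begin with a greedy lemma. Suppose some edges of $G$ have been oriented, and let $F$ be a set of the resulting arcs. The arc $(b,a)$ has {\it tail} $b$ and {\it head} $a$. A {\it frame} is an independent set $I$ together with a linear order on $I$. An arc $(b,a)\in F$ is {\it eligible} in this frame if $a$ is the first vertex of the set $\{x\in I:(b,x)\in F\}$. Thus the eligible arcs of a frame have distinct tails, and none of these tails is in $I$. Two arcs $(b,a)$ and $(b',a')$ are {\it linked} if $(b',a)\in F$ or $(b,a')\in F$. For $S\subseteq F$, the {\it load} of $S$ at a vertex $a$ is the number of arcs of $S$ whose tail $b$ satisfies $(b,a)\in F$. The next lemma is the Column Lemma of \cite{LYZ}, restated for oriented graphs.

\begin{lemma}\label{frame}
Let $S$ be a set of arcs, all eligible in one frame. If every two conflicting arcs of $S$ are linked, and $S$ has load at most $\lambda$ at every vertex, then $S$ can be colored with at most $\lambda$ colors.
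\end{lemma}
\textbf{Proof.} Color the arcs greedily, in the order of their heads. Suppose $(b,a)$ conflicts with an arc $(b',a')$ colored before it. If $(b,a')\in F$, then eligibility of $(b,a)$ forces $a'=a$. So in every case $(b',a)\in F$. Hence $(b,a)$ and all the earlier arcs that conflict with it are counted by the load at $a$. $\Box$
\smallskip

A graph is {\it $(s{:}t)$-colorable} if it has $s$ independent sets such that each vertex lies in at least $t$ of them. When $G$ has maximum degree at most $\Delta$, its {\it core} is the subgraph induced by the vertices of degree greater than $\sqrt\Delta$. Our main result is the following.

\begin{theorem}\label{main}
Fix a real number $m\geq2$ and positive integers $s,t,h$, and let $d=\lfloor m/2\rfloor$. Let $G$ have $\mathrm{mad}(G)\leq m$, maximum degree at most $\Delta$, and core $H$.
\begin{enumerate}
\item[(a)] If $H$ is $(s{:}t)$-colorable, then $\chi'_s(G)\leq\frac{s}{t}d\Delta+O(\Delta^{3/4}\sqrt{\ln\Delta})$.
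\item[(b)] If $H$ has maximum degree at most $h$, then $\chi'_s(G)\leq(d+h)\Delta+O(\Delta^{3/4}\sqrt{\ln\Delta})$.
\end{enumerate}
The implied constants depend only on $m,s,t,h$.
\end{theorem}

\begin{corollary}\label{sharp}
Fix $m\geq2$ and let $d=\lfloor m/2\rfloor$. As $\Delta\to\infty$, the largest strong chromatic index of a graph with maximum average degree at most $m$ and maximum degree at most $\Delta$ is
\begin{enumerate}
\item[(a)] $(2d+o(1))\Delta$ among bipartite graphs;
\item[(b)] $(3d+o(1))\Delta$ among 3-colorable graphs;
\item[(c)] $((2+1/j)d+o(1))\Delta$ among graphs with a homomorphism to $C_{2j+1}$, for fixed $j\geq1$.
\end{enumerate}
Among bipartite $k$-degenerate graphs, for fixed $k$, the largest value is $(2k+o(1))\Delta$.
\end{corollary}

So in each of these classes the coefficient is a step function of $m$, with jumps only at the even integers.

Another measure suited to uneven degrees is the {\it Ore-degree}, the maximum of $d(u)+d(v)$ over the edges $uv$. It is conjectured in \cite{Ore} that bipartite graphs of Ore-degree $\theta$ satisfy $\chi'_s(G)\leq\lfloor\theta^2/4\rfloor$, which would be sharp for $K_{\lfloor\theta/2\rfloor,\lceil\theta/2\rceil}$. For general graphs of large Ore-degree, R.~Wang \cite{RW} proved the bound $0.33332\theta^2$.

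\begin{theorem}\label{ore}
If $G$ is bipartite with Ore-degree at most $\theta$, then $\chi'_s(G)\leq\theta^2/4+O(\theta^{7/4}\sqrt{\ln\theta})$. Moreover, the fractional strong chromatic index of $G$ is at most $\lfloor\theta^2/4\rfloor$.
\end{theorem}

Section \ref{lower} gives the examples needed for Corollary \ref{sharp}. Section \ref{tools} shows that edge sets of small degree are cheap to color, and states the results we cite. In Section \ref{sparse} we prove Theorem \ref{main}. We assign the arcs to frames at random, discard the few arcs that have conflicts Lemma \ref{frame} cannot handle, and color the discarded arcs separately. Section \ref{oresec} proves Theorem \ref{ore}.

\section{Sparse graphs that need many colors}
\label{lower}

\begin{lemma}\label{examples}
Let $d,j\geq1$ and $\Delta>2d$ be integers. There is a bipartite $d$-degenerate graph with maximum degree $\Delta$ that needs at least $2d(\Delta-d)$ colors. There is also a graph with maximum degree $\Delta$, maximum average degree at most $2d$, and a homomorphism to $C_{2j+1}$, that needs at least $(2+1/j)d(\Delta-2d)$ colors.
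\end{lemma}
\textbf{Proof.} Let $J$ be $K_2$ or $C_{2j+1}$, and let $r$ be its degree. Replace each vertex $i$ of $J$ by an independent set $X_i$ of size $d$, and join $X_i$ completely to $X_{i'}$ whenever $ii'\in E(J)$. For each $i$, add a set $Y_i$ of $\Delta-rd$ new vertices, each adjacent to exactly the vertices of $X_i$. The resulting graph has maximum degree $\Delta$. Sending $X_i$ to $i$ and $Y_i$ to a neighbor of $i$ gives a homomorphism to $J$.

When $J=K_2$, deleting the sets $Y_i$ first shows that the graph is $d$-degenerate. When $J$ is a cycle, orient the edges from $Y_i$ to $X_i$ and from $X_i$ to $X_{i+1}$. Every out-degree is then $d$, so the maximum average degree is at most $2d$.

Let $E_i$ be the set of $d(\Delta-rd)$ edges between $X_i$ and $Y_i$. Any two edges of $E_i$ conflict. If $ii'\in E(J)$, then each edge of $E_i$ conflicts with each edge of $E_{i'}$. So one color appears at most once on $\bigcup E_i$ when $J=K_2$, and at most $j$ times when $J=C_{2j+1}$. Both bounds follow. $\Box$
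\smallskip

Corollary \ref{sharp} follows from Lemma \ref{examples} and Theorem \ref{main}(a). Indeed, a graph with a homomorphism to $C_{2j+1}$ is $(2j+1{:}j)$-colorable, part (b) is the case $j=1$ of part (c), and a $k$-degenerate graph has maximum average degree at most $2k$. The examples with $J=K_2$ and $J=C_3$ also show that Theorem \ref{main}(b) is sharp for $h=d$ and $h=2d$.

\section{Edge sets of small degree}
\label{tools}

\begin{lemma}\label{few}
Suppose $G$ has an orientation with all out-degrees at most $D$. If each vertex is incident to at most $x$ edges of $Y\subseteq E(G)$, then $Y$ can be colored with $4(D+1)x+1$ colors.
\end{lemma}
\textbf{Proof.} For $e,f\in Y$, say that $e$ points to $f$ if some endpoint of $f$ is an endpoint of $e$ or an out-neighbor of an endpoint of $e$. Each edge points to at most $2(D+1)x$ others, and in each conflicting pair one edge points to the other. So every nonempty subset of $Y$ has an edge that conflicts with at most $4(D+1)x$ edges of the subset. Now color greedily. $\Box$
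\smallskip

A {\it pseudoforest} is a graph with at most one cycle in each component. It has an orientation with all out-degrees at most 1. The following theorem is the source of the floor in $d=\lfloor m/2\rfloor$.

\begin{theorem}[Fan, Li, Song, and Yang \cite{FLSY}]\label{pseudo}
Let $d$ and $c$ be positive integers. If $\mathrm{mad}(G)\leq 2d+\frac{2c}{d+c+1}$, then $G$ decomposes into $d+1$ pseudoforests, one of which has maximum degree at most $c$.
\end{theorem}

We also use three standard probabilistic facts \cite{AS,Mc}.
\begin{itemize}
\item {\it Chernoff--Bernstein bounds.} Let $X$ be a sum of independent indicators. If $\mathbb EX\geq\mu$ and $0<\delta<1$, then $\Pr(X<(1-\delta)\mu)\leq e^{-\delta^2\mu/2}$. If $\mathbb EX\leq\lambda$ and $\ell>0$, then $\Pr(X>\lambda+\sqrt{2\lambda\ell}+\ell)\leq e^{-\ell}$.
\item {\it McDiarmid's inequality.} Let $X$ be a function of independent variables, where changing the $i$th variable changes $X$ by at most $c_i$. Then $\Pr(X>\mathbb EX+r)\leq\exp(-2r^2/\sum c_i^2)$ for $r>0$.
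\item {\it The Local Lemma.} Suppose each of finitely many events has probability at most $p$ and is mutually independent of all but $D$ of the others. If $ep(D+1)\leq1$, then with positive probability none occurs.
\end{itemize}

\section{Graphs with bounded maximum average degree}
\label{sparse}

In this section we prove Theorem \ref{main}. We may assume that $\Delta$ is large, since the error term covers bounded $\Delta$. Let $\Gamma=sd/t$ in case (a), and let $\Gamma=d+h$ in case (b).

Since $m<2d+2$, we can choose $c$, depending only on $m$, so that Theorem \ref{pseudo} applies. Let $Z$ be the edge set of the pseudoforest with maximum degree at most $c$. Orient $E(G)\setminus Z$ with all out-degrees at most $d$, and let $F$ be the set of arcs whose heads lie in the core $H$. Let $N^*(v)$ consist of the out-neighbors of $v$ in this orientation and the neighbors of $v$ in $Z$. Thus $|N^*(v)|\leq d+c$.

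For arcs $e,f\in F$, say that $e=(b,a)$ {\it watches} $f$ if the tail of $f$ lies in $N^*(a)\cup N^*(b)$. No arc watches itself, and each arc watches at most $w:=2d(d+c)$ arcs. In contrast, an arc may be watched by very many arcs. All frames in this section are subsets of $V(H)$.

\begin{lemma}\label{watch}
If two conflicting arcs of $F$ are eligible in the same frame, then they are linked or one watches the other.
\end{lemma}
\textbf{Proof.} Let the arcs be $(b,a)$ and $(b',a')$. Their tails are distinct and lie outside the frame, while their heads lie in it. So if the arcs share an endpoint, then $a=a'$ and they are linked.

Otherwise an edge joins them, and this edge is not $aa'$ because the frame is independent. If it is $bb'$, then $b'\in N^*(b)$ or $b\in N^*(b')$, so one arc watches the other. Suppose it is $ab'$; the case $a'b$ is symmetric. If $b'\in N^*(a)$, then $(b,a)$ watches $(b',a')$. If not, then $ab'$ is oriented toward $a\in V(H)$. Hence $(b',a)\in F$, and the arcs are linked. $\Box$

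\begin{lemma}\label{frames}
There is a list of $N=\Theta(\sqrt\Delta)$ frames such that each arc of $F$ is eligible in at least $\mu:=(1-\delta)N/\Gamma$ of them, where $\delta=2\sqrt{\Gamma\ln\Delta/N}$.
\end{lemma}
\textbf{Proof.} Let $K=\lceil\sqrt\Delta\,\rceil$. For each frame we give the vertices of $H$ new independent labels, uniform in $[0,1]$, and order the frame by label.

In case (a), let $I_1,\dots,I_s$ be the independent sets of an $(s{:}t)$-coloring of $H$. Use each of them in $K$ frames, so $N=sK$. Say that $(b,a)\in F$ {\it wins} a frame if it is eligible there. The head $a$ lies in at least $tK$ frames, and the arc wins each of these with probability at least $1/d$.

In case (b), let $N=K$. Each frame consists of the vertices whose label is smaller than the labels of all their neighbors in $H$; this is an independent set. Say that $(b,a)\in F$ wins the frame if $a$ has the least label in $N_H(a)\cup\{x:(b,x)\in F\}$. This set has at most $d+h$ vertices, so the arc wins with probability at least $1/(d+h)$. An arc that wins is eligible.

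In both cases, the number of frames won by an arc is a sum of independent indicators with mean at least $N/\Gamma$. It is less than $\mu$ with probability at most $e^{-\delta^2N/(2\Gamma)}=\Delta^{-2}$. This event depends on the labels of $O(1)$ vertices, and the labels of one vertex affect $O(\Delta)$ such events. The Local Lemma completes the proof. $\Box$
\smallskip

Fix these frames, and put $\lambda=\Delta/\mu=\Theta(\sqrt\Delta)$. We now assign each arc of $F$ to a frame in which it is eligible. An arc is {\it discarded} if it is assigned to the same frame as an arc that it watches.

\begin{lemma}\label{assign}
The assignment can be chosen so that
\begin{enumerate}
\item[(i)] the arcs assigned to any one frame have load at most $\lambda+\sqrt{12\lambda\ln\Delta}+6\ln\Delta$ at every vertex, and
\item[(ii)] every vertex is the head of $O(\Delta^{3/4}\sqrt{\ln\Delta})$ discarded arcs.
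\end{enumerate}
\end{lemma}
\textbf{Proof.} Let each arc choose independently and uniformly among the frames in which it is eligible.

Fix a frame and a vertex $a$. There are at most $\Delta$ vertices $b$ with $(b,a)\in F$. Each is the tail of at most one arc eligible in the frame, and that arc chooses the frame with probability at most $1/\mu$. So the load at $a$ is a sum of independent indicators with mean at most $\lambda$. It violates (i) with probability at most $\Delta^{-6}$.

Next let $F_a$ be the set of arcs of $F$ with head $a$, and let $X$ count the discarded arcs of $F_a$. For $f\in F$, let $n_f$ be the number of arcs of $F_a$ that watch $f$. Then $\sum_fn_f\leq w\Delta$. Call $f$ {\it popular} if $n_f>\sqrt\Delta$. There are at most $w\sqrt\Delta$ popular arcs, and we condition on all their choices.

An arc of $F_a$ that is not popular still chooses uniformly among at least $\mu$ frames, independently of the arcs that it watches. So it is discarded with probability at most $w/\mu$. Hence the conditional expectation of $X$ is at most $w\sqrt\Delta+w\lambda=O(\sqrt\Delta)$. Changing the choice of a non-popular arc $f$ changes $X$ by at most $c_f$, where $c_f=n_f+1$ if $f\in F_a$ and $c_f=n_f$ otherwise. Summing over the non-popular arcs,
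$$
\sum c_f^2\leq2\sum n_f^2+2|F_a|\leq2w\Delta^{3/2}+2\Delta\leq4w\Delta^{3/2}.
$$
Apply McDiarmid's inequality with $r=4\sqrt w\,\Delta^{3/4}\sqrt{\ln\Delta}$. Whatever the popular arcs chose, we get
$$
\Pr\left(X>w\sqrt\Delta+w\lambda+r\right)\leq\Delta^{-8}.
$$

We have defined $N+1$ bad events for each vertex $a$. Each is determined by the choices of arcs whose tails are within distance 2 of $a$. So it is mutually independent of the bad events at vertices more than distance 4 from $a$, which is all but $O(N\Delta^4)=o(\Delta^5)$ of them. By the Local Lemma, some assignment avoids every bad event. $\Box$
\smallskip

\noindent\textbf{Proof of Theorem \ref{main}.} Take the assignment from Lemma \ref{assign}, and consider the arcs of one frame that are not discarded. None of them watches another, so by Lemma \ref{watch} every conflicting pair among them is linked. Color them by Lemma \ref{frame}, using a separate palette for each frame. The number of colors used is at most
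$$
N\left(\lambda+\sqrt{12\lambda\ln\Delta}+6\ln\Delta\right)=\frac{\Gamma\Delta}{1-\delta}+O(\Delta^{3/4}\sqrt{\ln\Delta})=\Gamma\Delta+O(\Delta^{3/4}\sqrt{\ln\Delta}).
$$

The uncolored edges are the edges of $Z$, the arcs with heads outside $H$, and the discarded arcs. A vertex meets at most $c$ edges of $Z$ and is the tail of at most $d$ arcs. If it lies outside $H$, then its degree is at most $\sqrt\Delta$. If it lies in $H$, then Lemma \ref{assign}(ii) bounds the number of uncolored arcs entering it. So every vertex meets $O(\Delta^{3/4}\sqrt{\ln\Delta})$ uncolored edges. Since $G$ is a union of $d+1$ pseudoforests, Lemma \ref{few} with $D=d+1$ colors these edges with $O(\Delta^{3/4}\sqrt{\ln\Delta})$ new colors. $\Box$

\section{Bipartite graphs with bounded Ore-degree}
\label{oresec}

Here we follow the argument of \cite{LYZ}, with one change: each vertex on one side counts toward the load in proportion to its own degree. Let $G$ have parts $A$ and $B$, and let $F$ consist of all edges, oriented from $B$ to $A$. Every order of $A$ is a frame, and every two conflicting arcs are linked. Put $L=\lfloor\theta^2/4\rfloor$. For each $a\in A$,
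\begin{equation}\label{load}
\sum_{b\in N(a)}d(b)\leq d(a)\bigl(\theta-d(a)\bigr)\leq L.
\end{equation}

\noindent\textbf{Proof of Theorem \ref{ore}.} We first prove the fractional bound. Order $A$ uniformly at random. Take the eligible arcs in the order of their heads, and give each arc $(b,a)$ a set of $d(b)$ colors from $\{1,\dots,L\}$, disjoint from the sets on earlier conflicting arcs. As in Lemma \ref{frame}, those earlier arcs have distinct tails in $N(a)\setminus\{b\}$, so (\ref{load}) leaves enough colors.

Now pick one of the $L$ colors uniformly at random. The arcs that carry it form an induced matching. This matching contains $(b,a)$ with probability $\frac1{d(b)}\cdot\frac{d(b)}L=\frac1L$. Hence the fractional strong chromatic index is at most $L$.

For the integral bound, we may assume that $\theta$ is large. Take $N=\lceil\theta^{3/2}\rceil$ independent random orders of $A$, generated by independent vertex labels, and put $\delta=\sqrt{8\theta\ln\theta/N}$. The expected number of orders in which $(b,a)$ is eligible is $N/d(b)\geq N/\theta$. So the probability that it is eligible in fewer than $(1-\delta)N/d(b)$ orders is at most $\theta^{-4}$. This event depends only on the labels of $N(b)$, so it is mutually independent of all but $\theta^3$ others. By the Local Lemma, we can fix orders for which no such event occurs.

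Assign each arc, independently and uniformly, to an order in which it is eligible. By (\ref{load}), the load of one order at a vertex $a\in A$ is a sum of independent indicators with mean at most
$$
\sum_{b\in N(a)}\frac{d(b)}{(1-\delta)N}\leq\lambda:=\frac{L}{(1-\delta)N}=\Theta(\sqrt\theta).
$$
It exceeds $\lambda+\sqrt{10\lambda\ln\theta}+5\ln\theta$ with probability at most $\theta^{-5}$. This event depends only on arcs with tails in $N(a)$, so it is mutually independent of all but $N\theta^2$ others. The Local Lemma gives an assignment in which no load exceeds this bound. Applying Lemma \ref{frame} with a separate palette for each order, we use at most
$$
N\left(\lambda+\sqrt{10\lambda\ln\theta}+5\ln\theta\right)=L+O(\theta^{7/4}\sqrt{\ln\theta})
$$
colors. $\Box$

\section{Conclusion}

For $2\leq m<4$, Theorem \ref{main} gives the sharp coefficient with no coloring hypothesis. A graph with maximum average degree at most $m$ is $(\lfloor m\rfloor+1)$-colorable, and here $d=1$, so $(\lfloor m\rfloor+1+o(1))\Delta$ colors suffice. A clique on $\lfloor m\rfloor+1$ vertices, with pendant edges raising its degrees to $\Delta$, needs $(\lfloor m\rfloor+1)\Delta-O(1)$ colors. For $m<3$ this coefficient was already known \cite{CKKR}.

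For larger $m$, the main question left open is whether the hypotheses on the core can be dropped. Does every graph with $\mathrm{mad}(G)\leq2d$ satisfy $\chi'_s(G)\leq(3d+o(1))\Delta$? Theorem \ref{main} proves this when the core is 3-colorable and when the core has maximum degree at most $2d$, and Lemma \ref{examples} shows that $3d$ could not be lowered. Similarly, we do not know whether the bound $(2k+o(1))\Delta$ extends from bipartite $k$-degenerate graphs to all $k$-degenerate graphs.

\section{Acknowledgements}

Lemma \ref{frame}, and the scheme of balancing random orders and then distributing the edges among them by the Local Lemma, are due to Luo, Yu, and Zhou \cite{LYZ}. Ordered random star forests were applied to non-bipartite graphs by R.~Wang \cite{RW}. The choice of local minima in Lemma \ref{frames} is the classical Caro--Wei construction, and Lemma \ref{few} is the usual degeneracy argument, as in \cite{DGS}.

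\begin{thebibliography}{99}
\bibitem{AS} N. Alon and J. H. Spencer, {\it The Probabilistic Method}, 4th ed., Wiley, 2016.
\bibitem{BQ} R. A. Brualdi and J. J. Quinn Massey, Incidence and strong edge colorings of graphs, {\it Discrete Math.} 122 (1993), 51--58.
\bibitem{CN} G. J. Chang and N. Narayanan, Strong chromatic index of 2-degenerate graphs, {\it J. Graph Theory} 73 (2013).
\bibitem{CW} J. Cheng and R. Wang, The Erd\H{o}s--Ne\v{s}et\v{r}il conjecture for graphs of large maximum degree, arXiv:2612.29989.
\bibitem{CKKR} I. Choi, J. Kim, A. V. Kostochka, and A. Raspaud, Strong edge-colorings of sparse graphs with large maximum degree, {\it European J. Combin.} 67 (2018).
\bibitem{Cr} D. W. Cranston, Strong edge-coloring of graphs with maximum degree 4 using 22 colors, {\it Discrete Math.} 306 (2006), 2772--2778.
\bibitem{DGS} M. D\k{e}bski, J. Grytczuk, and M. \'Sleszy\'nska-Nowak, The strong chromatic index of sparse graphs, {\it Inform. Process. Lett.} 115 (2015).
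\bibitem{FLSY} G. Fan, Y. Li, N. Song, and D. Yang, Decomposing a graph into pseudoforests with one having bounded degree, {\it J. Combin. Theory Ser. B} 115 (2015).
\bibitem{FGST} R. J. Faudree, A. Gy\'arf\'as, R. H. Schelp, and Zs. Tuza, Induced matchings in bipartite graphs, {\it Discrete Math.} 78 (1989), 83--87.
\bibitem{HSY} M. Huang, M. Santana, and G. Yu, Strong chromatic index of graphs with maximum degree four, {\it Electron. J. Combin.} 25 (2018).
\bibitem{LYZ} R. Luo, G. Yu, and X. Zhou, The Brualdi--Quinn conjecture on strong edge-coloring holds fractionally and asymptotically, arXiv:2611.10883.
\bibitem{Mc} C. McDiarmid, Concentration, in {\it Probabilistic Methods for Algorithmic Discrete Mathematics}, Springer, 1998.
\bibitem{RW} R. Wang, Strong edge coloring via random star forests, arXiv:2612.02357.
\bibitem{Wa} T. Wang, Strong chromatic index of $k$-degenerate graphs, {\it Discrete Math.} 330 (2014).
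\bibitem{Four} The Erd\H{o}s--Ne\v{s}et\v{r}il conjecture for graphs of maximum degree four, arXiv:2612.33441.
\bibitem{Ore} Strong edge coloring of bipartite graphs with restricted Ore-degree, arXiv:2612.15484.
\end{thebibliography}
\end{document}
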